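\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{booktabs,tabularx,array,enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cI}{\mathcal I}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\avg}{avg}
\newenvironment{algo}[1]{\begin{center}\begin{minipage}{0.97\textwidth}%
\hrule\vspace{5pt}\textbf{#1}\begin{enumerate}[leftmargin=1.6em,itemsep=3pt]}%
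{\end{enumerate}\vspace{2pt}\hrule\end{minipage}\end{center}}
\allowdisplaybreaks

\title{Optimal Polynomial-Query Approximation for Fully Dynamic\\
Submodular Maximization with Logarithmic Amortized Recourse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elements are inserted and deleted one at a time, and after every update an
algorithm holds at most $k$ of the elements present. Under a monotone
submodular function, the held set should be nearly as valuable as the best
$k$ present elements, and it should change little. With polynomially many
evaluations of the function, no algorithm beats the ratio $1-1/e$, even if
it may replace its whole set at every update. With $o(k)$ changes per
update, the best known ratio was $1/2$. For insertions alone, $1-1/e$ can
be approached with constantly many changes at every update, but only by
looking $\Omega(k)$ updates ahead. We show that the optimal ratio can be
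maintained under insertions and deletions with no knowledge of the future.
For every $\eps>0$, a randomized algorithm with polynomially many
evaluations has expected ratio $1-1/e-\eps$ at each fixed time and makes
$\eps^{-O(1)}\log(2+n/k)$ changes per update in the amortized sense, where
$n$ is the largest number of elements present at once. Neither
randomization nor amortization can be dropped. With a lookahead of
$\eps k$ updates both can be dropped: a deterministic algorithm has ratio
$1-1/e-\eps$ at all times and makes constantly many changes at every
insertion or deletion. The main tool is a greedy rule that fades the
recently updated elements into the objective while it spends its budget.
The algorithm without lookahead learns the steps of this rule from its own
failures, and we show that it can fail only logarithmically often in a
stretch of $O(k)$ updates.
\end{abstract}

\section{Introduction}
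\label{sec:introduction}

A set function $f$ with $f(\varnothing)=0$ is monotone if enlarging a set
never lowers its value, and submodular if the gain from a new element is
no larger for a set than for any of its subsets. The number of features
covered by a family of sets is the usual example. In the fully dynamic
version of consistent submodular maximization
\citep{duetting2024,duetting2026}, each update inserts or deletes one
element. Let $X_t$ be the set of elements present after update $t$, let
$n$ be the largest size of $X_t$, and let $\OPT_t$ be the best value of at
most $k$ elements of $X_t$. An algorithm learns about $f$ by querying
values of sets, and it must hold a set $S_t\subseteq X_t$ with
$|S_t|\le k$. It is judged by its ratio $f(S_t)/\OPT_t$ and by its
recourse $|S_t\triangle S_{t-1}|$. The recourse can be bounded at every
update (in the worst case) or on average over every initial part of the
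stream (amortized).

If recourse is free, the best ratio for polynomially many queries is
$q=1-1/e\approx0.6321$
\citep{nemhauser1978,nemhauserwolsey1978,vondrak2013}. A central question
of the area is how much of this ratio a stable solution has to give up.
For insertions alone and constant worst-case recourse, the best randomized
ratio is $2-\sqrt2\approx0.5858$ \citep{fu2026}. \Citet{aggarwal2026},
answering a question of \citet{balkanski2026}, recovered $q$ by showing
the algorithm its next $\Theta(\eps k)$ insertions, and proved that a
lookahead of order $k$ is needed. Much less is known once elements can be
deleted. To our knowledge, the best ratio with recourse $o(k)$, worst-case
or amortized, is $1/2-\eps$
\citep{lattanzi2020,monemizadeh2020,duetting2026}. Amortization, which
\citet{duetting2025} left for future work, does not look promising here.
The known hard instances force $\Omega(k)$ changes by inserting a single
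element, and an adversary can delete that element and insert another.

We prove that this attack cannot be sustained. For every $\eps>0$, a
randomized algorithm with no lookahead and polynomially many queries
satisfies
\[
 \E f(S_t)\ge(q-\eps)\OPT_t
 \qquad\text{and}\qquad
 \sum_{i\le t}|S_i\triangle S_{i-1}|\le t\cdot\eps^{-O(1)}\log(2+n/k)
\]
for every $t$ and every fixed sequence of insertions and deletions
(Theorem~\ref{thm:amortized}). The recourse bound holds for every outcome
of the random choices. It is constant when $n=O(k)$, which is the range of
the hard instances of \citet{fu2026}. The same bound can be met at every
single update if the ratio is averaged over time
(Corollary~\ref{cor:average}). The algorithm may query elements that have
recently been deleted.

The ratio is optimal, and the form of the guarantee is forced. Without
lookahead, a deterministic algorithm needs amortized recourse $\Omega(k)$
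to beat $1/2$, and a randomized one needs worst-case recourse $\Omega(k)$
to beat $2-\sqrt2$ (Section~\ref{sec:optimality}). With lookahead, both
obstacles disappear even in the presence of deletions. A deterministic
algorithm that sees the next $\lceil\eps k\rceil$ updates has ratio
$q-\eps$ at all times, with worst-case recourse depending only on $\eps$
(Theorem~\ref{thm:lookahead}). Thus we determine, for each combination of
randomization, amortization and lookahead, whether $q$ can be approached
with logarithmic recourse: it can exactly when the algorithm has
lookahead or has both of the other two. Table~\ref{tab:ratios} places
these results among the earlier ones, and Table~\ref{tab:resources} lists
their costs.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabularx}{\textwidth}{@{}>{\raggedright\arraybackslash}X
 >{\raggedright\arraybackslash}p{0.27\textwidth}
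 >{\raggedright\arraybackslash}p{0.25\textwidth}@{}}
\toprule
Setting & Ratio achieved & Upper bound\\
\midrule
\multicolumn{3}{@{}l}{\emph{Insertions only, constant worst-case recourse}}\\
\quad randomized, no lookahead & $2-\sqrt2$ \citep{fu2026} & $2-\sqrt2$ \citep{fu2026}\\
\quad deterministic, lookahead & $q$ \citep{aggarwal2026} & $q$\\
\midrule
\multicolumn{3}{@{}l}{\emph{Insertions and deletions, no lookahead}}\\
\quad randomized, constant worst-case & $1/2$ \citep{duetting2026} & $2-\sqrt2$ \citep{fu2026}\\
\quad randomized, logarithmic amortized & $\mathbf q$, Theorem~\ref{thm:amortized} & $q$\\
\midrule
\multicolumn{3}{@{}l}{\emph{Insertions and deletions, lookahead}}\\
\quad deterministic, constant worst-case & $\mathbf q$, Theorem~\ref{thm:lookahead} & $q$\\
\bottomrule
\end{tabularx}
\caption{Ratios for polynomially many queries, up to an arbitrarily small
loss $\eps$. Lookahead means $O(\eps k)$ updates. The upper bound
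$q=1-1/e$ is the static one \citep{nemhauserwolsey1978,vondrak2013}.}
\label{tab:ratios}
\end{table}

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabularx}{\textwidth}{@{}>{\raggedright\arraybackslash}Xccl@{}}
\toprule
Result & Lookahead & Queries per update & Recourse\\
\midrule
Theorem~\ref{thm:amortized}, randomized & none
 & $2^{O(\eps^{-3})}n^{O(1)}$ & $\eps^{-O(1)}\log(2+n/k)$ amortized\\
Theorem~\ref{thm:lookahead}(a), deterministic & $\lceil\eps k\rceil$
 & $2^{O(\eps^{-2})}n^{O(1)}$ & $2^{O(\eps^{-2})}$ worst-case\\
Theorem~\ref{thm:lookahead}(b), randomized & $\lceil\eps k\rceil$
 & $n^{O(1)}$ & $O(\eps^{-8})$ worst-case\\
\bottomrule
\end{tabularx}
\caption{Costs of ratio $q-\eps$ under insertions and deletions. No
exponent of $n$ depends on $\eps$. We have not optimized the dependence on
$\eps$.}
\label{tab:resources}
\end{table}

\paragraph{Approach.}
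As in the checkpoint scheme of \citet{duetting2025}, we cut the stream
into stretches that are short compared with $k$. Few elements are touched
during a stretch, so there is room to hold each of them while it is
present. Call the set $R$ of touched elements present at a given moment a
scenario. It remains to choose a set $A$ of older elements that
complements the current scenario. Under insertions alone the scenarios are
nested, and the greedy algorithm of \citet{aggarwal2026} depends on this.
Under deletions they are arbitrary sets, each with its own best
complement.

Our first tool removes the need for nesting. After spending a fraction $z$
of the budget, we measure progress by $(1-z)f(A)+zf(A\cup R)$. The best
complement of one scenario may be partly wasted on another. The waste,
however, is paid for by the gain $f(A\cup R)-f(A)$ that comes from raising
$z$ (Lemma~\ref{lem:fade}). The usual greedy recurrence survives, and so
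one set can serve many unrelated scenarios at ratio $q$.

The second tool finds such a solution without seeing the scenarios in
advance. Algorithm~1 keeps a mixture of candidate solutions and reweights
it whenever it is too poor for the current scenario. If this happens many
times, there is a mixture of past scenarios on which every candidate is
poor, and a greedy step at which progress stalls. That step is used to
train one of a constant number of learners. After $O(\log(2+n/k))$ rounds
of training, the learner yields an upper bound on the optimum that rules
out the same stall for good. The difficulty is that its training rounds
used different partial solutions and different scenarios. We overcome it
by adding the average of those partial solutions to the candidates
(Lemma~\ref{lem:no-halt}).

The deterministic algorithm with lookahead has to pass from one solution
to the next through good sets only. It does so by a recursion that
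exchanges one block of greedy choices at a time (Lemma~\ref{lem:path}).

\section{Related work}
\label{sec:related}

\paragraph{Insertions only.}
\Citet{duetting2024} introduced consistent maximization and showed that
deterministic algorithms with constant worst-case recourse cannot beat
$1/2$. \Citet{duetting2025} found the randomized threshold $2/3$ for
unrestricted queries. Their proof compares a set paired with its own
scenario against the same set paired with an independent scenario, and our
use of Lemma~\ref{lem:fade} is a comparison of that kind. Applying their
inequality to greedy sets would give only $2q/3$; in our analysis the two
losses do not multiply. \Citet{fu2026} found the threshold $2-\sqrt2$ for
polynomially many queries, and reached $q$ for coverage functions.

\paragraph{Foresight.}
\Citet{balkanski2026} studied algorithms that know the insertion order and
determined their best ratios for unrestricted queries.
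\Citet{aggarwal2026} obtained $q-\eps$ with short lookahead and worst-case
recourse $O(\eps^{-3})$ deterministically and $O(\eps^{-2})$ with
randomization. Theorem~\ref{thm:lookahead} allows deletions and removes
$\eps$ from the exponent of the deterministic query bound, but its
recourse depends more heavily on $\eps$. We borrow two ideas from
\citet{aggarwal2026}: guarantees for partial greedy solutions make
transitions possible, and failed searches give upper bounds on the
optimum.

\paragraph{Deletions.}
\Citet{duetting2026} obtained ratio $1/2-O(\eps)$ with worst-case recourse
$O(\eps^{-2})$. Algorithms with small amortized update time also reach
$1/2-\eps$ \citep{lattanzi2020,monemizadeh2020,banihashem2023}.
\Citet{chen2022} proved that ratio $0.584$ needs $\Omega(n/k^3)$ queries
per update when $k\ge C\log n$ for a suitable constant $C$. So the query
cost of our algorithms cannot be made polylogarithmic. To protect valuable
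elements against deletion, we sample with probability inversely
proportional to the marginal value, following \citet{zhang2022}.

\paragraph{Competitive recourse.}
\Citet{buchbinder2025} maintain ratio $q-\eps$ with total recourse
competitive against that of an exact offline solution. This gives no
absolute bound, because an exact solution may need $\Omega(k)$ changes per
update. For example, take $2k$ elements covering distinct features, and
alternately insert and delete an element covering the first half of the
features and an element covering the second half.

\paragraph{Greedy algorithms and learning.}
Optimizing an auxiliary objective in place of $f$ goes back to
\citet{filmus2014}, and objectives that vary with the greedy time appear
in \citet{feldman2021}. \Citet{streeter2008} assign an online learner to
each greedy step, and \citet{udwani2018} uses exponential weights to serve
several submodular objectives. In those two works the benchmark is one set
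that is good for the whole collection of objectives. Here every scenario
is compared with its own optimum, and no set need be close to all of these
optima.

\section{Model}
\label{sec:model}

Throughout, $f$ is monotone and submodular with $f(\varnothing)=0$. For
any set function $g$ we write $g(A\mid B)=g(A\cup B)-g(B)$, and
$g(e\mid B)$ when $A=\{e\}$. We use without comment that, for monotone
submodular $g$, the quantity $g(A\mid B)$ is nonincreasing in $B$ and
subadditive in $A$.

The function and the update sequence are fixed before the algorithm makes
any random choice. We have $X_0=S_0=\varnothing$, and $X_t$ differs from
$X_{t-1}$ in one element. The elements of $X_t$ are called active at time
$t$. An element that is inserted again is treated as a new copy, which can
only overstate the recourse. We put $n=\max_t|X_t|$ and assume $k\le n$,
since otherwise all active elements can be held.

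An algorithm with lookahead $\Lambda$ knows, at time $t$, the updates up
to time $t+\Lambda$. It may query $f$ on any set of elements inserted by
that time, including elements that have since been deleted. No lookahead
means $\Lambda=0$. An algorithm makes polynomially many queries if, for
each fixed accuracy, it makes $n^{O(1)}$ queries per update. The remaining
work of our algorithms is polynomial in their query bounds.

Let $C_t=|S_t\triangle S_{t-1}|$. The worst-case recourse is at most $C$
if $C_t\le C$ for all $t$. The amortized recourse is at most $C$ if
$C_1+\dots+C_t\le Ct$ for all $t$. Both conditions must hold for every
outcome of the random choices.

We reserve part of the budget for recently updated elements and compare
with $\OPT^\kappa_t$, the best value of at most $\kappa\le k$ active
elements. The resulting loss is bounded by the standard inequality
\begin{equation}
 \OPT^\kappa_t\ge(\kappa/k)\OPT_t .
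 \label{eq:budget}
\end{equation}
To see it, add the elements of an optimal set in any order and keep the
$\kappa$ with the largest increments. We also use dummy elements, which
affect no value and are dropped from the output.

\section{The checkpoint subproblem}
\label{sec:checkpoint}

Within one stretch of the stream, our algorithms face the following
problem. The function $g$ will be $f$ on top of a small base set, chosen
so that the older elements $U$ have small marginal values.

\begin{definition}[The checkpoint subproblem]
\label{def:instance}
An instance consists of integers $T\ge5$, $m\ge1$ and $\kappa=mT$, a
nonnegative monotone submodular function $g$, a subset $U$ of its domain
that contains $\kappa$ dummy elements, a number $\theta\ge0$ with
$g(e\mid\varnothing)\le\theta$ for all $e\in U$, and arbitrary subsets
$R_1,\dots,R_J$ of the domain, called scenarios. The optimum of a scenario
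$R$ is
\[
 P_R=\max_{O\subseteq U,\ |O|=\kappa}g(O\cup R).
\]
The instance is normalized if $g(\varnothing)=0$ and $\theta=1/\kappa$.
\end{definition}

The task is to supply for each scenario $R$ a set $A\subseteq U$ of at
most $\kappa$ elements with $g(A\cup R)$ close to $qP_R$, while changing
$A$ rarely. Note that $P_R\le g(R)+\kappa\theta$. We write $\delta=1/T$
throughout.

For $0\le z\le1$, define the faded objective
\begin{equation}
 g_{z,R}(Y)=(1-z)g(Y)+z\,g(Y\cup R)=g(Y)+z\,g(R\mid Y).
 \label{eq:faded}
\end{equation}
It is monotone and submodular in $Y$, and its marginal values are
nonincreasing in $z$.

\begin{lemma}[Comparison of two scenarios]
\label{lem:fade}
For all sets $O,Y,R,R'$ and all $0\le z\le1$,
\[
 g(O\cup R')\le g_{z,R}(Y)+\sum_{e\in O}g_{z,R}(e\mid Y)+g(R'\mid Y).
\]
\end{lemma}

\begin{proof}
For every $Z\supseteq Y$ we have
\[
 g(O\cup R')\le g(Z)+\sum_{e\in O}g(e\mid Z)+g(R'\mid Z),
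\]
and $g(R'\mid Z)\le g(R'\mid Y)$. Take $Z=Y$ with weight $1-z$ and
$Z=Y\cup R$ with weight $z$.
\end{proof}

The following reading of the lemma motivates both algorithms. Draw $R$ and
$R'$ independently from one distribution, and let $O$ be optimal for $R'$.
In expectation, the last term is the derivative of the faded objective in
$z$, and the middle term is at most $\kappa$ times the best marginal
value. So adding the best element and raising $z$ by $1/\kappa$ closes
about a $1/\kappa$ fraction of the gap to $\E P_{R'}$. After $\kappa$
steps we have $z=1$, and the faded objective is the true one.

We also need the standard guarantee for exponential weights
\citep{freund1997}. Appendix~\ref{app:weights} includes its proof. The
symbol $\avg$ denotes a uniform average.

\begin{lemma}[Exponential weights]
\label{lem:weights}
Let $y_1,\dots,y_M\in[0,1]^\Omega$ for a finite set $\Omega$, and let
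$v_a$ be the distribution on $\Omega$ proportional to
$\exp(\delta\sum_{a'<a}y_{a'})$. If $\varnothing\ne O\subseteq\Omega$ and
$M\ge2T^2\ln(|\Omega|/|O|)$, then
\[
 \avg_{\omega\in O}\ \avg_a\,y_a(\omega)\le\avg_a\,\ip{v_a}{y_a}+\delta .
\]
\end{lemma}

\subsection{Scenarios revealed one at a time}
\label{sec:online}

In this subsection the instance is normalized. Put
\[
 \ell=1+\ln(|U|/\kappa),\qquad M=\lceil2T^2\ell\rceil,\qquad
 K=\lceil2T^3\ln(18T^4)\rceil .
\]

A \emph{plan} of level $s$ is a random subset of $U$ with at most $sm$
elements, represented by a procedure that samples it. For a plan $Y$ and a
distribution $v$ on $U$, the plan $Y\oplus v$ adds $m$ independent draws
from $v$ to a sample of $Y$. When a plan or a distribution $\lambda$ on
scenarios appears in an expression such as $g_{z,\lambda}(Y)$ or
$g(\lambda\mid Y)$, we mean the expectation over independent samples. The
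algorithm estimates such expectations by averaging fresh samples. An
estimate is \emph{accurate} if its error is at most $\delta^2$.

A \emph{type} of level $s$ is a triple $\tau=(s,i,j)$ of integers with
$1\le s\le T$ and $0\le i,j<3T^2$. There are $9T^4$ types on each level.
Each type keeps a list of at most $M$ \emph{records}
$(Y,\hat\gamma,\hat c)$, where $Y$ is a plan of level $s$,
$\hat\gamma\in[0,1]^U$, and $\hat c$ is a number. Records never change
once they are written. The list defines a distribution $v_\tau$ on $U$,
proportional to $\exp(\delta\sum\hat\gamma)$, where the sum runs over the
records. A type with $M$ records is \emph{closed}. For a closed type, let
$\bar Y_\tau$ be the uniform mixture of its $M$ plans and let
$\bar c_\tau$ be the average of its numbers $\hat c$.

The lists determine the \emph{candidates}: $\cY_0=\{\varnothing\}$, and
\begin{equation}
 \cY_s=\{Y\oplus v_\tau: Y\in\cY_{s-1},\ \tau\text{ of level }s\}
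 \cup\{\bar Y_\tau:\tau\text{ closed of level }s\}.
 \label{eq:candidates}
\end{equation}
Every member of $\cY_s$ is a plan of level $s$, and
$|\cY_s|\le(18T^4)^s$. Algorithm~1 works in epochs. The lists, and hence
the candidates, are fixed during an epoch.

\begin{algo}{Algorithm 1. Learning a complement for all scenarios}
\item Begin with empty lists. At the start of every epoch, let $\mu$ be
uniform on $\cY_T$.
\item When a scenario $R$ arrives with $g(R)\ge2$, do nothing. If
$g(R)<2$, repeat the following test until it passes. For each $Y\in\cY_T$
compute an estimate $\pi(Y)$ of $g(Y\mid R)$. Let $u$ be the minimum of
$g(R)+1$ and of the numbers
\[
 \bar c_\tau+\bigl(\text{estimate of }g(R\mid\bar Y_\tau)\bigr),
 \qquad\tau\text{ closed}.
\]
The test passes if $g(R)+\ip\mu\pi\ge qu-10\delta$. If it fails, store
$(R,u)$, multiply each $\mu(Y)$ by $e^{\delta\pi(Y)}$ and renormalize.
After the $K$-th failure of an epoch, carry out step~3 before testing
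again.
\item Let $\lambda$ be uniform on the $K$ scenarios stored in this epoch,
counted with multiplicity, and let $\bar u$ be the average of the stored
numbers $u$.
\begin{enumerate}[label=(\alph*),leftmargin=1.6em]
\item For each $s$ estimate $g_{s\delta,\lambda}(Y)$ for all $Y\in\cY_s$,
and let $\psi_s$ be the largest estimate. In particular $\psi_0=0$.
\item Choose $s\ge1$ maximizing $G_s=\bar u-\psi_s-T(\psi_s-\psi_{s-1})$,
and put $\tau=(s,\lfloor T^2\psi_{s-1}\rfloor,\lfloor T^2\psi_s\rfloor)$.
If $\tau$ is closed, \emph{halt} and keep the current output for all
remaining scenarios.
\item Let $Y^-\in\cY_{s-1}$ attain $\psi_{s-1}$ and put
$Y=Y^-\oplus v_\tau$. For each $e\in U$ compute an estimate
$\hat\gamma(e)$ of $\kappa\,g_{s\delta,\lambda}(e\mid Y)$. Let $\hat c$ be
$\ip{v_\tau}{\hat\gamma}$ plus an estimate of $g_{s\delta,\lambda}(Y)$.
Append $(Y,\hat\gamma,\hat c)$ to the list of $\tau$ and start a new
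epoch.
\end{enumerate}
\item Output a set $A$, drawn by choosing a plan from $\mu$ and sampling
it. Draw $A$ at the start, and redraw it after each scenario that caused a
failed test.
\end{algo}

Sets of at most $\kappa$ elements of $U$ have value at most $1$, and only
scenarios with $g(R)<2$ are tested. Hence every sampled quantity lies in
$[0,3)$, the triple in step~3(b) is a type, and $\pi$ and $\hat\gamma$
take values in $[0,1]$.

For the $a$-th record of a type of level $s$, let $\lambda_a$, $Y^-_a$,
$Y_a$, $v_a$ and $\hat\gamma_a$ be the objects of step~3(c) that produced
it. With $z=s\delta$, define the exact quantities
\[
 x_a=g_{z,\lambda_a}(Y_a),\qquad r_a=g(\lambda_a\mid Y_a),\qquad
 \gamma_a(e)=\kappa\,g_{z,\lambda_a}(e\mid Y_a).
\]

\begin{lemma}[Progress in one step]
\label{lem:step}
Every record satisfies
$r_a+\ip{v_a}{\gamma_a}\le T\bigl(x_a-g_{z-\delta,\lambda_a}(Y^-_a)\bigr)$.
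\end{lemma}

\begin{proof}
By~\eqref{eq:faded}, $x_a-g_{z-\delta,\lambda_a}(Y_a)=\delta r_a$. Now add
the $m$ draws from $v_a$ to $Y_a^-$ one at a time. Each draw is
independent of the set to which it is added, and that set is contained in
$Y_a$. Its expected gain under $g_{z-\delta,\lambda_a}$ is therefore at
least
\[
 \sum_ev_a(e)\,g_{z-\delta,\lambda_a}(e\mid Y_a)
 \ge\sum_ev_a(e)\,g_{z,\lambda_a}(e\mid Y_a)
 =\ip{v_a}{\gamma_a}/\kappa .
\]
Since $m/\kappa=\delta$, we get
$g_{z-\delta,\lambda_a}(Y_a)-g_{z-\delta,\lambda_a}(Y_a^-)
\ge\delta\ip{v_a}{\gamma_a}$. Add the two relations and multiply by $T$.
\end{proof}

\begin{lemma}[Closed types bound every optimum]
\label{lem:upper}
If all estimates are accurate, then $P_R\le u+2\delta$ in every test.
\end{lemma}

\begin{proof}
We know that $P_R\le g(R)+1$. Fix a closed type $\tau$, and let $O$ attain
$P_R$. Apply Lemma~\ref{lem:fade} with $R$ in the role of $R'$, a sample
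of $\lambda_a$ in the role of $R$, and a sample of $Y_a$ in the role of
$Y$. Taking expectations gives
\[
 P_R\le x_a+\avg_{e\in O}\gamma_a(e)+g(R\mid Y_a).
\]
Average over the $M$ records, so that the last term becomes
$g(R\mid\bar Y_\tau)$. Replacing $\gamma_a$ by $\hat\gamma_a$ costs at
most $\delta^2$, and Lemma~\ref{lem:weights} applies to the vectors
$\hat\gamma_a$ by the choice of $M$. Thus
\[
 P_R\le\avg_a\bigl(x_a+\ip{v_a}{\hat\gamma_a}\bigr)
 +g(R\mid\bar Y_\tau)+\delta+\delta^2
 \le\bar c_\tau+g(R\mid\bar Y_\tau)+\delta+2\delta^2 .
\]
The estimate of $g(R\mid\bar Y_\tau)$ loses one more $\delta^2$, and
$3\delta^2\le\delta$.
\end{proof}

\begin{lemma}[A closed type is never chosen]
\label{lem:no-halt}
If all estimates are accurate, then Algorithm~1 does not halt.
\end{lemma}

\begin{proof}
Consider an execution of step~3. We show that the chosen level has
$G_s>5\delta$, and that a closed type would force $G_s\le5\delta$.

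Let $R_i,u_i,\mu_i,\pi_i$ belong to the $i$-th failed test of the epoch.
Since $K\ge2T^2\ln|\cY_T|$, Lemma~\ref{lem:weights} gives
$\avg_i\pi_i(Y)\le\avg_i\ip{\mu_i}{\pi_i}+\delta$ for every $Y\in\cY_T$.
All these tests failed, so
\[
 g_{1,\lambda}(Y)\le\avg_i\bigl(g(R_i)+\pi_i(Y)\bigr)+\delta^2
 <q\bar u-9\delta+\delta^2 .
\]
Hence $\psi_T<q\bar u-8\delta$, and in particular $0<\bar u<3$. Put
$d_s=\bar u-\psi_s$ and $G=\max_sG_s$. The definition of $G_s$ says that
$d_s=(Td_{s-1}+G_s)/(T+1)$. Starting from $d_0=\bar u$, we obtain
\[
 d_T\le\beta\bar u+(1-\beta)G,\qquad\text{where}\quad
 \beta=\Bigl(\frac T{T+1}\Bigr)^T\le e^{-T/(T+1)}\le e^{-1}+\delta .
\]
On the other hand $d_T>\bar u/e+8\delta$. It follows that
$(1-\beta)G>8\delta-\delta\bar u>5\delta$, so $G>5\delta$.

Now suppose that the chosen type $\tau$, of level $s$, is closed. Put
$z=s\delta$, $\psi^+=\psi_s+2\delta^2$ and
$\psi^-=\psi_{s-1}-2\delta^2$. Consider the epoch that wrote the $a$-th
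record of $\tau$. It chose the same type, so its two values $\psi_{s-1}$
and $\psi_s$ were within $\delta^2$ of the present ones. In that epoch
$Y_a$ was a candidate of level $s$, and $Y_a^-$ had the largest estimate
on level $s-1$. Therefore $x_a\le\psi^+$ and
$g_{z-\delta,\lambda_a}(Y_a^-)\ge\psi^-$. By Lemma~\ref{lem:step},
\begin{equation}
 r_a+\ip{v_a}{\gamma_a}\le T(x_a-\psi^-).
 \label{eq:old-progress}
\end{equation}

Next we use that $\bar Y_\tau$ is a candidate in the present epoch. This
gives
\[
 g(\bar Y_\tau)+z\,g(\lambda\mid\bar Y_\tau)\le\psi^+ .
\]
Moreover $g(\bar Y_\tau)=\avg_a(x_a-zr_a)$ by~\eqref{eq:faded}. Since
$x_a\le\psi^+$ and $1/z\le T$, we conclude that
\begin{equation}
 g(\lambda\mid\bar Y_\tau)\le\avg_a\bigl(r_a+T(\psi^+-x_a)\bigr).
 \label{eq:overlap}
\end{equation}

Finally, $\tau$ was closed throughout the present epoch, so it took part
in the minimum defining every $u_i$. Allowing for three estimation errors
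and then using~\eqref{eq:overlap} and~\eqref{eq:old-progress},
\begin{align*}
 \bar u-3\delta^2
 &\le\avg_a\bigl(x_a+\ip{v_a}{\gamma_a}\bigr)+g(\lambda\mid\bar Y_\tau)\\
 &\le\avg_a\bigl(x_a+T(x_a-\psi^-)+T(\psi^+-x_a)\bigr)
 \le\psi^++T(\psi^+-\psi^-).
\end{align*}
The right side equals $\psi_s+T(\psi_s-\psi_{s-1})+2\delta^2+4\delta$.
Thus $G_s\le4\delta+5\delta^2\le5\delta$, a contradiction.
\end{proof}

\begin{theorem}[Few changes suffice for all scenarios]
\label{thm:learn}
On a normalized instance with a fixed sequence of $J$ scenarios,
Algorithm~1 outputs sets $A_1,\dots,A_J\subseteq U$ of at most $\kappa$
elements, each depending only on the scenarios seen so far, such that
\[
 \E g(A_j\cup R_j)\ge qP_{R_j}-13\delta\qquad(1\le j\le J).
\]
For every outcome, the output is redrawn at most $N=O(T^{10}\ell\log T)$
times. The number of queries is $2^{O(T\log T)}(|U|+J)^{O(1)}$.
\end{theorem}

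\begin{proof}
A completed epoch either halts the algorithm or adds a record to a type
that is not closed. There are $9T^5$ types, so at most $N=K(9T^5M+1)$
tests fail, whatever the estimates are. This bounds the number of redraws.

There are at most $J+N$ tests and at most $N$ executions of step~3. So the
number of estimates has an upper bound
$N'=2^{O(T\log T)}(|U|+J)^{O(1)}$ that is known in advance. One sample
costs $O(1)$ queries. With $O(T^4\log(TN'))$ samples per estimate,
Hoeffding's inequality and a union bound show that all estimates are
accurate with probability at least $1-\delta$.

Condition on the estimates, and suppose first that they are accurate. By
Lemma~\ref{lem:no-halt} the algorithm never halts. The draws of step~4 do
not influence the other steps, so $A_j$ is distributed according to the
mixture $\mu$ in force after scenario $R=R_j$ has been handled. If
$g(R)\ge2$, then $g(A_j\cup R)\ge\frac23(g(R)+1)\ge qP_R$. Otherwise $\mu$
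passed a test for $R$, and Lemma~\ref{lem:upper} gives
\[
 \E g(A_j\cup R)\ge qu-10\delta-\delta^2\ge qP_R-12\delta .
\]
If some estimate is inaccurate, we still have
$g(A_j\cup R)\ge g(R)\ge P_R-1$. This event costs at most $\delta$ in
expectation.
\end{proof}

\subsection{Scenarios known in advance}
\label{sec:offline}

When all scenarios are known, a block of $m$ greedy steps can be chosen
deterministically to serve every one of them. The next lemma does this for
two nearby partial solutions at once, which is what the transitions of
Section~\ref{sec:lookahead} need. The instance need not be normalized.

\begin{lemma}[A common block]
\label{lem:block}
Suppose $m\ge2T^2\ln(2J)$. Let $z\in[0,1-\delta]$, and let
$Y,Y'\subseteq U$ satisfy $|Y\setminus Y'|\le m$ and
$|Y'\setminus Y|\le m$. A deterministic algorithm with $O(mJ|U|)$ queries
finds $W\subseteq U$ with $|W|\le m$ such that, for every scenario $R$ and
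both $Z\in\{Y,Y'\}$,
\[
 g_{z+\delta,R}(Z\cup W)\ge(1-\delta)\,g_{z,R}(Z)+\delta P_R-6\delta m\theta .
\]
\end{lemma}

The proof, in Appendix~\ref{app:block}, runs greedy against exponential
weights on the $2J$ pairs $(Z,R)$. The optimal set of the scenario that is
furthest from its optimum certifies progress for all pairs. The algorithm
does not need to know the values $P_R$.

\section{Main results}
\label{sec:results}

In this section $0<\eps<1$, $L=\lceil60/\eps\rceil$ and $T=L^2$. Each
algorithm has a threshold on $k$ below which it simply recomputes the
greedy solution after every update. This gives ratio $q$
\citep{nemhauser1978} and recourse at most twice the threshold.

\subsection{Algorithm without lookahead}
\label{sec:amortized}

To apply Theorem~\ref{thm:learn} we need a base set on top of which the
older elements have small marginal values. The base contains the most
valuable elements, so it must also withstand deletions that we cannot
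foresee. Algorithm~2 builds it by the sampling rule of \citet{zhang2022}.
It then ignores, until the end of the phase, all deletions from the base
and from $U$, except that it removes deleted elements from its output.

\begin{algo}{Algorithm 2. Randomized algorithm without lookahead}
\item If $k<L^3$, recompute greedy at every update. Otherwise put
$b=\lfloor k/L^2\rfloor$, $w=Lb$ and $\kappa=T\lfloor(k-3w)/T\rfloor$, and
divide the updates into phases of length $b$.
\item At the start of a phase, let $X$ be the set of elements active
before its first update, and set $B=\varnothing$. Repeat $w$ times: if at
least $w$ elements of $X$ have positive marginal value at $B$, take the
$w$ with the largest values $f(e\mid B)$ and add one of them to $B$,
chosen with probability proportional to $1/f(e\mid B)$.
\item Let $U$ be $X\setminus B$ without its $w$ elements of largest
marginal value at $B$ (so $U=\varnothing$ if there are fewer). Let
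$\theta=\max_{e\in U}f(e\mid B)$, or $0$ if $U$ is empty. If $\theta>0$,
start Algorithm~1 on $U$, with $\kappa$ dummy elements added, $J=b$ and
$g(S)=f(S\mid B)/(\kappa\theta)$.
\item At each time $t$ of the phase, put $R_t=X_t\setminus(B\cup U)$. If
$\theta>0$, give $R_t$ to Algorithm~1 and let $A_t$ be its output;
otherwise let $A_t=\varnothing$. Hold
$S_t=(A_t\cup B\cup R_t)\cap X_t$.
\end{algo}

\begin{lemma}[The base withstands deletions]
\label{lem:base}
Fix a time $t$ in a phase. For every outcome, $(w-b)\theta\le\OPT_t$.
Moreover there is a random number $\rho\ge0$, determined by step~2, with
$\E\rho\le\OPT_t/(L-1)$ and
\[
 f(S_t)\ge f(A_t\cup B\cup R_t)-b\theta-\rho .
\]
\end{lemma}

\begin{theorem}[Optimal ratio with logarithmic amortized recourse]
\label{thm:amortized}
For every $0<\eps<1$, every monotone submodular $f$ with
$f(\varnothing)=0$ and every fixed sequence of insertions and deletions,
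Algorithm~2 holds sets $S_t\subseteq X_t$ with $|S_t|\le k$ and
\[
 \E f(S_t)\ge(q-\eps)\OPT_t\qquad\text{for every }t.
\]
It uses no lookahead, its amortized recourse is
$\eps^{-O(1)}\log(2+n/k)$ for every outcome, and it makes
$2^{O(\eps^{-3})}n^{O(1)}$ queries per update.
\end{theorem}

Delaying the changes of Algorithm~2 turns its amortized bound into a
worst-case bound, at the price of a small fraction of bad times.

\begin{corollary}[Worst-case recourse with a time-averaged ratio]
\label{cor:average}
Given $n$ and $0<\eps<1$, a randomized algorithm with no lookahead and
polynomially many queries has worst-case recourse
$\eps^{-O(1)}\log(2+n/k)$ and satisfies
\[
 \frac1t\sum_{i=1}^t\E\,\frac{f(S_i)}{\OPT_i}\ge q-\eps
 \qquad\text{for every }t,
\]
where $0/0$ is read as $1$.
\end{corollary}

The three statements are proved in Appendix~\ref{app:amortized}.

\subsection{Algorithms with lookahead}
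\label{sec:lookahead}

We treat a deterministic and a randomized variant together. Put $H=2^T$
and $k_0=L2^T$ for the first, and $H=L$ and $k_0=L^8$ for the second. For
$k\ge k_0$ let
\[
 b=H\Bigl\lfloor\frac k{LH}\Bigr\rfloor,\qquad
 w=\Bigl\lfloor\frac kL\Bigr\rfloor,\qquad
 \kappa=T\Bigl\lfloor\frac{(1-8/L)k}T\Bigr\rfloor,\qquad m=\kappa/T .
\]
Phase $j\ge0$ is the set of times $I_j=\{(j-1)b+1,\dots,jb\}$, and it is
divided into $H$ slots of equal length. We let $X_t=\varnothing$ for
$t\le0$ and keep $X_t$ constant after the last update.

Let $U_j$ be the set of elements that are active throughout
$I_j\cup I_{j+1}$. Let $B_j$ consist of the first $w$ greedy choices from
$U_j$, or of all of $U_j$ if it is smaller. Let $\theta_j$ be the largest
value $f(e\mid B_j)$ with $e\in U_j$, or $0$ if $U_j$ is empty. We use two
instances of the checkpoint subproblem, each with $\kappa$ dummy elements
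added to $U$:
\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}lllll@{}}
\toprule
Instance & $U$ & $g(S)$ & $\theta$ & Scenarios\\
\midrule
$\cI_j$ & $U_j$ & $f(B_j\cup S)$ & $\theta_j$
 & $R_t=X_t\setminus U_j$, \ $t\in I_j\cup I_{j+1}$\\
$\cI^*_j$ & $U_{j-1}\cup U_j$ & $f(B_{j-1}\cup B_j\cup S)$
 & $\max\{\theta_{j-1},\theta_j\}$
 & $R_t=X_t\setminus(U_{j-1}\cap U_j)$, \ $t\in I_j$\\
\bottomrule
\end{tabular}
\end{center}

A \emph{chain} is a sequence $(W_1,\dots,W_T)$ of subsets of $U$, called
blocks, each with at most $m$ elements. It is \emph{good} for an instance
if, for $0\le s\le T$ and every time $t$ of that instance,
\begin{equation}
 g_{s\delta,R_t}(W_1\cup\dots\cup W_s)\ge
 \bigl(1-(1-\delta)^s\bigr)\OPT^\kappa_t-\frac{12s\delta}L\OPT_t .
 \label{eq:good}
\end{equation}

\begin{lemma}[Good chains are connected]
\label{lem:path}
With $T$ calls to Lemma~\ref{lem:block} one can compute a good chain for
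$\cI_j$. Good chains for $\cI_{j-1}$ and for $\cI_j$ are also good for
$\cI_j^*$. Any two good chains for $\cI^*_j$ are the first and last terms
of a sequence of $2^T$ good chains in which consecutive terms differ in at
most one block. This sequence can be computed with at most $T2^T$ calls.
\end{lemma}

\begin{algo}{Algorithm 3. Algorithms with lookahead}
\item If $k<k_0$, recompute greedy at every update. Otherwise compute, for
each $j\ge0$, a good chain $\mathbf W_j$ for $\cI_j$.
\item Assign a chain to each slot of phase $j\ge1$. The deterministic
variant assigns the $2^T$ chains of Lemma~\ref{lem:path} that lead from
$\mathbf W_{j-1}$ to $\mathbf W_j$. The randomized variant picks one slot
uniformly at random and gives it a chain of empty blocks; earlier slots
get $\mathbf W_{j-1}$ and later ones get $\mathbf W_j$.
\item Number all slots consecutively from the start of phase $1$. For slot
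$i$ in phase $j$, let $Z_i$ be the union of the blocks of its chain, of
$B_{j-1}\cup B_j$, and of the set of elements updated during
$I_{j-1}\cup I_j\cup I_{j+1}$. Put $Z_0=\varnothing$.
\item During slot $i$, change an auxiliary set $V_t$ from
$Z_{i-1}\cup Z_i$ to $Z_i\cup Z_{i+1}$, making removals before additions
and spreading the changes evenly over the slot. Hold $S_t=V_t\cap X_t$.
\end{algo}

\begin{theorem}[Optimal ratio with lookahead and deletions]
\label{thm:lookahead}
For every $0<\eps<1$, both variants of Algorithm~3 use lookahead at most
$\lceil\eps k\rceil$ and hold sets $S_t\subseteq X_t$ with $|S_t|\le k$,
on every sequence of insertions and deletions.
\begin{enumerate}[label=(\alph*)]
\item The deterministic variant has $f(S_t)\ge(q-\eps)\OPT_t$ at every
time. Its worst-case recourse is $2^{O(\eps^{-2})}$, and it makes
$2^{O(\eps^{-2})}n^{O(1)}$ queries per update.
\item The randomized variant has $\E f(S_t)\ge(q-\eps)\OPT_t$ at every
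fixed time. Its worst-case recourse is $O(\eps^{-8})$, and it makes
$n^{O(1)}$ queries per update.
\end{enumerate}
\end{theorem}

Lemma~\ref{lem:path} and Theorem~\ref{thm:lookahead} are proved in
Appendix~\ref{app:lookahead}.

\subsection{Optimality of the guarantees}
\label{sec:optimality}

Streams of insertions are a special case of our model, so the known
impossibility results apply. No algorithm with polynomially many queries
has expected ratio $q+\zeta$ at every fixed time, for any fixed $\zeta>0$,
whatever its lookahead and recourse
\citep{nemhauserwolsey1978,vondrak2013}; the reduction is written out in
\citet[Section~5.3]{aggarwal2026}. That section also shows that constant
worst-case recourse and a ratio above $2-\sqrt2$ require lookahead
$\Omega(k)$. The lookahead in Theorem~\ref{thm:lookahead} therefore has
the right order in $k$.

Theorem~\ref{thm:amortized} needs amortization. By
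\citet[Theorem~1.1(ii)]{fu2026}, for every $\zeta>0$ there is $c>0$ such
that the following holds for large $k$. Every randomized algorithm without
lookahead that makes at most $e^{ck}$ queries and has worst-case recourse
at most $ck$ has expected ratio below $2-\sqrt2+\zeta$ at the end of some
stream of $O(k)$ insertions.

It also needs randomization. This follows by repeating the construction of
\citet{duetting2024}.

\begin{proposition}[Amortization alone does not help]
\label{prop:deterministic}
Let $0<\zeta\le1/2$. A deterministic algorithm without lookahead that has
ratio $1/2+\zeta$ at every time has amortized recourse at least
$(2\zeta k-1)/4$ on some coverage function with $n=2k+1$, even with
unrestricted queries.
\end{proposition}

\begin{proof}
Insert $2k$ elements, each covering its own feature. Then run $k$ rounds.
In each round, choose $k$ features that include all those currently
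covered by the algorithm, insert a new element covering exactly these
features, and delete it. The algorithm is deterministic and has no
lookahead, so this defines a fixed function and a fixed stream. After each
of these insertions $\OPT_t=2k-1$ and $f(S_t)\le k+C_t$. Hence
$C_t\ge2\zeta k-1$ at $k$ of the $4k$ updates.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The static ratio $1-1/e$ can be maintained under insertions and deletions
with logarithmic amortized recourse and no lookahead, and with constant
worst-case recourse given a short lookahead. We do not know whether the
factor $\log(2+n/k)$ in Theorem~\ref{thm:amortized} is necessary, or
whether the theorem holds when only active elements may be queried. It is
also open whether the deterministic recourse in
Theorem~\ref{thm:lookahead} can be made polynomial in $1/\eps$.

\appendix

\section{Proof of Lemma~\ref{lem:weights} (exponential weights)}
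\label{app:weights}

Let $\Phi_a=\sum_{\omega}\exp\bigl(\delta\sum_{a'\le a}y_{a'}(\omega)\bigr)$,
so that $\Phi_0=|\Omega|$. Hoeffding's lemma for a variable in $[0,1]$
gives $\ln(\Phi_a/\Phi_{a-1})\le\delta\ip{v_a}{y_a}+\delta^2/8$. Keeping
only the terms $\omega\in O$ and applying Jensen's inequality gives
$\ln\Phi_M\ge\ln|O|+\delta\avg_{\omega\in O}\sum_ay_a(\omega)$. Combining
these and dividing by $\delta M$,
\[
 \avg_{\omega\in O}\ \avg_a\,y_a(\omega)-\avg_a\,\ip{v_a}{y_a}
 \le\frac{\ln(|\Omega|/|O|)}{\delta M}+\frac\delta8
 \le\frac\delta2+\frac\delta8 .
\]
The argument holds for every sequence, so $y_a$ may depend on $v_a$.
\qed

\section{Proof of Lemma~\ref{lem:block} (a common block)}
\label{app:block}

If $\theta=0$, take $W=\varnothing$. Then $P_R=g(Z\cup R)$, and the claim
reduces to $g(R\mid Z)\ge(1-z)g(R\mid Z)$. Assume $\theta>0$.

Let $\Omega$ be the set of the $2J$ pairs $(Z,R)$ with $Z\in\{Y,Y'\}$ and
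$R$ a scenario. Start with $W=\varnothing$ and make $m$ steps. At each
step, the payoff of $e\in U$ for the pair $(Z,R)$ is
\[
 p_e(Z,R)=\kappa\,g_{z,R}(e\mid Z\cup W)
 +\min\{z\,g(R\mid Z),\kappa\theta\}\in[0,2\kappa\theta].
\]
At step $a$, let $v_a$ be the distribution on $\Omega$ defined in
Lemma~\ref{lem:weights}. Add to $W$ an element $e$ maximizing
$\ip{v_a}{p_e}$, and put $y_a=1-p_e/(2\kappa\theta)$. This takes
$O(mJ|U|)$ queries.

We first show that a good element exists at every step. Let $R^*$ be a
scenario maximizing $P_R-g(Y\cup R)$. Call the maximum $\Delta$, and let
$O$ attain $P_{R^*}$. Note that $\Delta\le\kappa\theta$. Fix a pair
$(Z,R)$ and the current set $W$. Lemma~\ref{lem:fade} at the set $Z\cup W$
with $R'=R^*$, rewritten using~\eqref{eq:faded}, says that
\[
 \sum_{e\in O}g_{z,R}(e\mid Z\cup W)+z\,g(R\mid Z\cup W)
 \ge P_{R^*}-g(Z\cup W\cup R^*).
\]
The set $Z\cup W$ has at most $2m$ elements outside $Y$, so the right side
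is at least $\Delta-2m\theta$. Also $g(R\mid Z\cup W)\le g(R\mid Z)$.
Hence
\[
 \avg_{e\in O}p_e(Z,R)\ge\Delta-2m\theta ,
\]
where the case in which the minimum in $p_e$ equals $\kappa\theta$ follows
from $\Delta\le\kappa\theta$. This holds for every pair. The chosen
element therefore has $\ip{v_a}{p_e}\ge\Delta-2m\theta$.

Apply Lemma~\ref{lem:weights} to each single pair, and note that
$2\kappa\theta\delta=2m\theta$. It shows that every pair has average
payoff at least $\Delta-4m\theta$ over the $m$ steps. The marginal values
telescope. Writing $r=g(R\mid Z)$, and $W$ for the final set, we get
\begin{equation}
 T\bigl(g_{z,R}(Z\cup W)-g_{z,R}(Z)\bigr)\ge\Delta-zr-4m\theta .
 \label{eq:block-gain}
\end{equation}
Raising $z$ contributes
\begin{equation}
 T\bigl(g_{z+\delta,R}(Z\cup W)-g_{z,R}(Z\cup W)\bigr)
 =g(R\mid Z\cup W)\ge r-m\theta,
 \label{eq:block-fade}
\end{equation}
because $g(Z\cup W)\le g(Z)+m\theta$. Finally, $|Y\setminus Z|\le m$ gives
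\[
 \Delta\ge P_R-g(Y\cup R)\ge P_R-g(Z\cup R)-m\theta
 =P_R-g_{z,R}(Z)-(1-z)r-m\theta .
\]
Add~\eqref{eq:block-gain} and~\eqref{eq:block-fade} and substitute this
bound. The terms in $r$ cancel, leaving
\[
 T\bigl(g_{z+\delta,R}(Z\cup W)-g_{z,R}(Z)\bigr)
 \ge P_R-g_{z,R}(Z)-6m\theta .
\]
Dividing by $T$ gives the lemma.
\qed

\section{Proofs of Lemma~\ref{lem:base}, Theorem~\ref{thm:amortized} and Corollary~\ref{cor:average}}
\label{app:amortized}

\subsection{Proof of Lemma~\ref{lem:base}}

Let $D=X\setminus X_t$. This set has at most $b$ elements and does not
depend on the random choices. For $e\in B$, let $\nu_e$ be the marginal
value of $e$ at the moment it was added. By submodularity, and because
$B\setminus D$ consists of at most $k$ active elements,
\begin{equation}
 \sum_{e\in B\setminus D}\nu_e\le f(B\setminus D)\le\OPT_t .
 \label{eq:survivors}
\end{equation}

Suppose $\theta>0$. Then more than $w$ elements have marginal value at
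least $\theta$ at the final set $B$, and so also at every earlier stage.
Thus all $w$ repetitions of step~2 add an element, and each has
$\nu_e\ge\theta$. Now~\eqref{eq:survivors} gives $(w-b)\theta\le\OPT_t$.
For $\theta=0$ this inequality is trivial.

Put $\rho=\sum_{e\in B\cap D}\nu_e$. In one repetition of step~2,
conditionally on the past, the product of the selection probability and
the marginal value is the same for all $w$ eligible elements. At most $b$
of them lie in $D$, and at least $w-b$ do not. Summing over the
repetitions and using~\eqref{eq:survivors},
\[
 \E\rho\le\frac b{w-b}\,\E\sum_{e\in B\setminus D}\nu_e
 \le\frac{\OPT_t}{L-1}.
\]

To pass from $S_t$ to $A_t\cup B\cup R_t$, first restore the elements of
$B\cap D$ in the order in which they were selected. Each is added to a set
containing all earlier elements of $B$, so it gains at most $\nu_e$. Then
restore the at most $b$ elements of $A_t\cap D$. Each lies in $U$ and is
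added to a set containing $B$, so it gains at most $\theta$.
\qed

\subsection{Proof of Theorem~\ref{thm:amortized}}

For $k<L^3$ the ratio is $q$ and the recourse is below $2L^3$. Let
$k\ge L^3$. Then $b\ge k/(2L^2)$, and so
\[
 w-b\ge\frac k{4L},\qquad
 \kappa\ge k-\frac{3k}L-L^2\ge\Bigl(1-\frac4L\Bigr)k .
\]
The scenario $R_t$ consists of at most $w$ elements set aside in step~3
and at most $b$ elements inserted during the phase. Hence
$|S_t|\le\kappa+2w+b\le k$.

Fix $t$ and condition on the outcome of step~2. The scenarios of the phase
are then fixed. If $\theta>0$, the instance given to Algorithm~1 is
normalized. Since $X_t\subseteq U\cup B\cup R_t$, it satisfies
$f(B)+\kappa\theta P_{R_t}\ge\OPT^\kappa_t$. Theorem~\ref{thm:learn} gives
\[
 \E f(A_t\cup B\cup R_t)
 \ge f(B)+\kappa\theta\,(qP_{R_t}-13\delta)
 \ge q\OPT^\kappa_t-13\delta\kappa\theta .
\]
If $\theta=0$, the elements of $U$ add nothing to $B$. Then
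$f(B\cup R_t)\ge\OPT_t$, and the final bound holds again. By
Lemma~\ref{lem:base}, $\kappa\theta\le4L\OPT_t$ and
$b\theta\le\OPT_t/(L-1)$ for every outcome. Remove the conditioning, and
use Lemma~\ref{lem:base}, inequality~\eqref{eq:budget} and $\delta=L^{-2}$:
\[
 \E f(S_t)\ge\Bigl(q-\frac{4q}L-\frac{52}L-\frac2{L-1}\Bigr)\OPT_t
 \ge\Bigl(q-\frac{60}L\Bigr)\OPT_t\ge(q-\eps)\OPT_t .
\]

In the first phase $S_t=X_t$. In a later phase, the held set changes by at
most $2k$ elements at the first update and at each of the at most $N$
updates at which $A_t$ is redrawn. At every other update it changes only
in the updated element. At most $t/b$ later phases have begun by time $t$,
so
\[
 \sum_{i\le t}C_i\le t+\frac tb\cdot2k(N+1)\le t\bigl(1+4L^2(N+1)\bigr).
\]
Algorithm~1 runs on at most $n+\kappa$ elements and $\kappa\ge k/2$, so
$\ell=O(\log(2+n/k))$. With $T=L^2$, the amortized recourse is
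$O(\eps^{-23}\log(2+n/k))$.

Steps~2 and~3 make $O(nk)$ queries per phase. Algorithm~1 makes
$2^{O(T\log T)}n^{O(1)}$ queries per phase, and $T\log T=O(\eps^{-3})$.
Every queried element was active at the start of the phase or has been
inserted since.
\qed

\subsection{Proof of Corollary~\ref{cor:average}}

Simulate Algorithm~2 with accuracy $\eps/2$. Let $S'_t$ be its sets,
$C'_t$ its recourse and $C'$ its amortized bound, and put
$C=\lceil2C'/\eps\rceil$. At update $t$, first drop the deleted element if
it is held. Then make as many changes toward $S'_t$ as possible, up to
$C$, with removals before additions. The resulting set $S_t$ is feasible,
and the recourse is at most $C+1$.

Let $d_t=|S_t\triangle S'_t|$. We always have $d_t\le d_{t-1}+C'_t$, and
if $d_t>0$ then $d_t\le d_{t-1}+C'_t-C$. Summing shows that $S_i\ne S'_i$
for at most $C't/C\le\eps t/2$ of the times $i\le t$. Each ratio lies in
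$[0,1]$, so these times lower the average ratio by at most $\eps/2$.
\qed

\section{Proofs of Lemma~\ref{lem:path} and Theorem~\ref{thm:lookahead}}
\label{app:lookahead}

Both variants have $k\ge L^8$ and $L\ge60$ whenever they do not recompute
greedy. It follows that $b\le k/L$, $w\ge k/(2L)$, $\kappa\ge(1-9/L)k$ and
$k/(2L^2)\le m\le k/L^2$. Each instance has $J\le2b\le k$ scenarios, and
$k\ge4L^6\ln(2k)$. Hence $m\ge2T^2\ln(2J)$, as Lemma~\ref{lem:block}
requires.

If $\theta_j>0$, every greedy choice in $B_j$ gained at least $\theta_j$.
So $w\theta_j\le f(B_j)\le\OPT_t$ for $t\in I_j\cup I_{j+1}$. In both
kinds of instance we also have $X_t\subseteq U\cup R_t$. Therefore, for
every time $t$ of the instance,
\begin{equation}
 6m\theta\le\frac{12}L\OPT_t\qquad\text{and}\qquad
 P_{R_t}\ge\OPT^\kappa_t .
 \label{eq:instance-facts}
\end{equation}

\subsection{Proof of Lemma~\ref{lem:path}}

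Suppose that two sequences of $s<T$ blocks both satisfy~\eqref{eq:good} up
to level $s$ and differ in at most one block. Apply Lemma~\ref{lem:block}
with $z=s\delta$ to their unions $Y$ and $Y'$.
By~\eqref{eq:instance-facts}, for both $Z\in\{Y,Y'\}$ the resulting block
$W$ satisfies
\[
 g_{(s+1)\delta,R_t}(Z\cup W)\ge(1-\delta)\,g_{s\delta,R_t}(Z)
 +\delta\OPT^\kappa_t-\frac{12\delta}L\OPT_t .
\]
Substituting~\eqref{eq:good} for level $s$ gives~\eqref{eq:good} for level
$s+1$. By repeating this step, we can complete both sequences to good
chains with the \emph{same} further blocks. Since~\eqref{eq:good} is
trivial for $s=0$, starting from two empty sequences yields a good chain.

Let $t\in I_j$. In passing from $\cI_{j-1}$ or $\cI_j$ to $\cI^*_j$, the
set $U$, the base set inside $g$ and the scenario $R_t$ can only grow. The
left side of~\eqref{eq:good} is a convex combination of two values of $f$
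whose arguments grow with the base and the scenario. The right side is
unchanged. So good chains remain good.

It remains to connect two good chains. We show by downward induction on
$s$ that good chains $\mathbf W$ and $\mathbf W'$ with the same first $s$
blocks are joined by a sequence of $2^{T-s}$ good chains of the required
kind. For $s=T$ the two chains are equal. For $s<T$, their first $s+1$
blocks differ in at most one place. By the first paragraph there are
blocks $F_{s+2},\dots,F_T$ such that
\[
 \mathbf F=(W_1,\dots,W_{s+1},F_{s+2},\dots,F_T),\qquad
 \mathbf F'=(W'_1,\dots,W'_{s+1},F_{s+2},\dots,F_T)
\]
are both good. By induction, join $\mathbf W$ to $\mathbf F$ and
$\mathbf F'$ to $\mathbf W'$, each by $2^{T-s-1}$ chains. The chains
$\mathbf F$ and $\mathbf F'$ differ in at most one block, so the two
sequences can be concatenated. The case $s=0$ is the claim. The recursion
has fewer than $2^T$ internal nodes, and each makes at most $T$ calls.
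\qed

\subsection{Proof of Theorem~\ref{thm:lookahead}}

For $k<k_0$ the ratio is $q$ and the recourse is below $2k_0$, which is
within the stated bounds. Let $k\ge k_0$.

Consider two consecutive slots. In the deterministic variant their chains
differ in at most one block. In the randomized variant their chains are
equal or one of them is empty. Both statements also hold across the
boundary between two phases. The two slots involve at most three sets
$B_j$ and the updates of at most four phases. Hence
\[
 |Z_i\cup Z_{i+1}|\le\kappa+m+3w+4b\le\kappa+8k/L\le k .
\]
Removals precede additions, so $|S_t|\le|V_t|\le k$. A slot has at least
$k/(2LH)$ updates and changes at most $2k$ elements of $V_t$. Thus
$C_t\le4LH+2$. The initial set $V_0=Z_1$ costs nothing, because
$X_0=\varnothing$.

Let $t$ lie in slot $i$ of phase $j$, and suppose that the chain
$(W_1,\dots,W_T)$ of this slot is good for $\cI^*_j$. Its non-dummy
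elements and those of $B_{j-1}\cup B_j$ are active at time $t$. Every
element of the scenario $R_t$ of $\cI_j^*$ is active at time $t$ and is
updated during $I_{j-1}\cup I_j\cup I_{j+1}$. Since $V_t\supseteq Z_i$,
the held set contains all of these elements. By~\eqref{eq:good} with $s=T$
and by~\eqref{eq:budget},
\[
 f(S_t)\ge g_{1,R_t}(W_1\cup\dots\cup W_T)
 \ge q\OPT^\kappa_t-\frac{12}L\OPT_t
 \ge\Bigl(q-\frac{18}L\Bigr)\OPT_t .
\]
By Lemma~\ref{lem:path}, this applies to every slot of the deterministic
variant. In the randomized variant it applies to a fixed time with
probability $1-1/L$, so $\E f(S_t)\ge(q-19/L)\OPT_t$. Both ratios are at
least $q-\eps$.

During phase $j$ the algorithm needs the sets $Z_i$ of that phase and of
the first slot of the next one. They depend only on updates up to the end
of $I_{j+2}$, so a lookahead of $3b\le\eps k$ suffices. For each phase,
the deterministic variant makes at most $T+T2^T$ calls to
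Lemma~\ref{lem:block}, and the randomized variant makes $T\le k$ calls.
Each call, like the computation of $B_j$, takes $n^{O(1)}$ queries.
\qed

\end{document}
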